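\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\dv}{div}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{rem}{\noindent{\it Remark} : }{$\Diamond$}

\begin{document}
\title{{\bf Which diffusions can be filtered in high dimension?}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $K$ independent copies of a hidden process, observed at $n$ dates through noisy linear combinations of their current states. If the law of the process at these dates is log-concave and its density can be evaluated, the filter can be approximated in time polynomial in $K$. We prove that for every other law the problem is NP-hard, even at a fixed accuracy and with sparse bounded sensors. We then find all stationary elliptic diffusions on the tractable side: they have a constant diffusion matrix and a convex Onsager-Machlup action. In the reversible case, this is Bene\v{s}'s condition with ``quadratic'' replaced by ``convex''. For the Wright-Fisher diffusion with mutation parameters $\delta,\delta'$, tractability at all sampling intervals is equivalent to $\min(\delta,\delta')\ge n+1$. For this signal we also prove hardness, from worst-case lattice problems, when the data are drawn from the model.
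\end{abstract}

\noindent{\bf Running title:} Polynomial filters.

\section{Introduction}
Take $K$ unlinked genetic loci with two alleles each. Let the allele frequencies $X(t)=(\xi^1(t),\ldots,\xi^K(t))$ be independent stationary solutions of the Wright-Fisher equation
\begin{equation}\label{wf}
d\xi=[\delta'(1-\xi)-\delta\xi]\,dt+2\sqrt{\xi(1-\xi)}\,dW,\qquad \delta,\delta'\ge2 .
\end{equation}
The frequencies are hidden. At dates $t_1<\ldots<t_n$ we receive conditionally independent measurements, which may pool several loci. They are either binomial,
\begin{equation}\label{bin}
Y\mid X\sim \mathrm{Bin}\big(N,\theta(X(t_l))\big),\qquad \theta:[0,1]^K\to[0,1]\ \mbox{affine},
\end{equation}
or Gaussian,
\begin{equation}\label{gauss}
Y_l\mid X\sim{\cal N}\big(A_lX(t_l),I\big).
\end{equation}
Model (\ref{gauss}) makes sense for any process $\xi$ in $\R^m$. The filter is the conditional law of $X(t_l)$ given the data up to $t_l$.

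A basic question of filtering theory is to find the signals whose filter can be computed. The classical formulation asks for a fixed number of sufficient statistics, as in the Kalman filter. In continuous time, Bene\v{s} (1981) obtained such a filter for $d\xi=b(\xi)dt+dW$ when $b^2+b'$ is quadratic, but examples are rare (Sawitzki, 1981; Chaleyat-Maurel and Michel, 1984). Chaleyat-Maurel and Genon-Catalot (2006) therefore allowed finite mixtures whose size may grow, and called such filters computable. Their paper of 2009, which is our starting point, proves that (\ref{wf})-(\ref{bin}) is computable for $K=1$ and $\theta(x)=x$. Papaspiliopoulos and Ruggiero (2014) explained this by duality, and many extensions followed (see {\em e.g.} Kon Kam King {\em et al.} (2021), Judd and Span\`o (2026)).

The same recursion applies to every $K$, because $\theta$ and $1-\theta$ are nonnegative combinations of products of the $x_j$ and $1-x_j$. However, the mixtures may have exponentially many components. Particle filters also suffer from dimension, unless one has a structure such as weak local interactions (Rebeschini and van Handel, 2015). This suggests asking for which signals {\em some} algorithm approximates the filter in time polynomial in $K$.

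One sufficient condition is known: log-concave densities can be sampled and integrated in polynomial time (Dyer {\em et al.}, 1991; Applegate and Kannan, 1991). The lower bounds we know concern particular priors in static problems. Bruna and Han (2024) treat the uniform law on $\{-1,1\}^K$ and its smoothings at a scale tending to zero with $K$. Montanari and Wu (2024) point out the hardness of sparse priors. Gupta {\em et al.} (2024) build a hard prior from a one-way function.

We answer the question for all signals satisfying a mild nondegeneracy assumption.
\begin{itemize}
\item Log-concavity of $(\xi(t_1),\ldots,\xi(t_n))$ is also necessary, unless NP${}={}$RP. Any fixed failure of it, however slight, makes filtering NP-hard (Theorem \ref{hard}).
\item A stationary elliptic diffusion satisfies this condition at all dates if and only if its diffusion matrix is constant and its Onsager-Machlup action is convex. For a reversible $d\xi=b(\xi)dt+dW$, this means that $|b|^2+\dv b$ is convex (Theorem \ref{diff}).
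\item The diffusion (\ref{wf}) satisfies it for all sets of $n$ dates if and only if $\min(\delta,\delta')\ge n+1$ (Theorem \ref{thr}). Beyond this threshold, at small sampling intervals, its computable filter is NP-hard to approximate.
\end{itemize}
These lower bounds concern worst-case data. For (\ref{wf}) observed at high frequency through (\ref{gauss}), Theorem \ref{avg} gives a lower bound for data generated by the model.

Section \ref{prel} collects facts on log-concavity. Section \ref{suff} defines the computational problem and recalls the sufficient condition. The four theorems are proved in Section \ref{main}, with some technical steps left to the Appendix.

\section{Properties of log-concave distributions.}\label{prel}
A probability $\mu$ on $\R^d$ is log-concave if $\mu(\tau A+(1-\tau)B)\ge\mu(A)^\tau\mu(B)^{1-\tau}$ for compact $A,B$ and $0<\tau<1$. We use the following results of Pr\'ekopa (1973) and Borell (1974, 1975).
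\begin{itemize}
\item[(L1)] If the support of $\mu$ has an interior point, $\mu$ is log-concave if and only if it has a log-concave density. Integrating a log-concave function over some of its variables gives a log-concave function.
\item[(L2)] Products, linear images and weak limits of log-concave laws are log-concave.
\item[(L3)] For a log-concave vector $X$, $P(|X|>r(\E|X|^2)^{1/2})\le Ce^{-r/C}$, with $C$ universal.
\end{itemize}

\section{A sufficient condition for polynomial filters.}\label{suff}
\subsection{Conditional distributions and their computation.}
Let $\xi$ be a process in $\R^m$, not necessarily Markov. Fix $t_1<\ldots<t_n$, put $d=mn$, and let $\mu$ be the law of $(\xi(t_1),\ldots,\xi(t_n))$ on $\R^d$. We always assume that {\em $\mu$ has finite second moments and its support has an interior point}. The signal $X$ consists of $K$ independent copies of $\xi$.

In model (\ref{gauss}), a row of $A_l$ is called a sensor. For data $y_1,\ldots,y_n$, set
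$$
U_l=\tfrac12|A_lX(t_l)-y_l|^2,\qquad Z_l=\E\, e^{-U_1-\cdots-U_l},\qquad Z=Z_n .
$$
Up to an explicit factor, $Z$ is the likelihood. The filter $\nu_l$ is the law of $X(t_l)$ under the density $e^{-U_1-\cdots-U_l}/Z_l$.

When $\xi$ takes values in $(0,1)$, we also consider model (\ref{bin}). Each date then carries finitely many sensors $(N,\theta)$, with $\theta$ nonconstant, and $Z$ is the expectation of the product of the factors $\theta^y(1-\theta)^{N-y}$.

An {\em instance} consists of $K$, the sensors and the data, all rational. Its size $S$ is the sum of $K$, its binary length and its largest entry in absolute value. We say that $\mu$ has a {\em polynomial filter} if a randomized algorithm computes all first and second moments of $\nu_1,\ldots,\nu_n$ within $\varepsilon$, with probability at least $3/4$, in time polynomial in $S$ and $1/\varepsilon$. These are the quantities that the Kalman filter returns.

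\subsection{The log-concavity condition.}
The condition is the same for both kinds of sensors.
\begin{itemize}
\item[$\bullet$ LC:] The law $\mu$ is log-concave.
\end{itemize}
\begin{prop}\label{easy}
Assume (LC), and assume an oracle for the density of $\mu$, to any required number of digits. In time polynomial in $S$ and $1/\varepsilon$, one can approximate $Z$ within a factor $1\pm\varepsilon$, sample the conditional law of $(X(t_l))_{l\le n}$ within total variation $\varepsilon$, and compute its first and second moments within $\varepsilon$.

Suppose moreover that $(\xi(t_l))_{l\ge1}$ is a stationary Markov chain on an open convex set, with positive continuous stationary and transition densities, and that (LC) holds for all $n$. Then the time is also polynomial in $n$.
\end{prop}
Deleting the sensors after $t_l$ gives filtering and prediction. The proposition is an application of known algorithms, detailed in the Appendix.

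\section{Main results.}\label{main}
\subsection{Condition (LC): Necessity.}
Call an instance {\em $C$-bounded} if each sensor involves at most two coordinates, each coordinate appears in at most $C$ sensors, and all entries have absolute value at most $C$.

\begin{theo}\label{hard}
Suppose that (LC) fails. There are $c,C>0$, depending only on $\mu$, such that the following problems are NP-hard under Turing reductions on $C$-bounded instances, for either kind of sensors:
\begin{enumerate}
\item computing $\log Z$ within $cK$;
\item computing the first and second moments of $\nu_1,\ldots,\nu_n$ within $c$.
\end{enumerate}
For binomial sensors, the first moments alone are NP-hard.
\end{theo}
Thus, if NP${}\ne{}$RP and the density of $\mu$ can be evaluated in polynomial time, {\em $\mu$ has a polynomial filter if and only if it is log-concave}. For $n=1$, this is a dichotomy for Bayesian linear regression with an i.i.d.\ prior.

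As in hardness proofs for spin systems (see {\em e.g.} Sly (2010)), we put a system with two phases at each vertex of a graph. The point is to extract such a system from an arbitrary $\mu$, although no sensor can compare two different dates.

\begin{lemma}\label{gadget}
Suppose that (LC) fails. There exist an integer $w\ge1$, $p\in\mathbb{Q}^d$, $\lambda\in(0,\infty)^d$, an index $\iota\le d$ and $s>0$ with the following property. If
$$
h(x)=\int e^{-w^2|x-x'|^2/2}\mu(dx'),\qquad
G(z)=\log h(p+z)+\log h(p-z)-\sum_{i=1}^d\lambda_iz_i^2,
$$
then every maximizer of the even function $G$ satisfies $|z_\iota|=s$.
\end{lemma}
\begin{proof}
After normalization, $h(x)dx$ converges weakly to $\mu$ as $w\to\infty$. By (L2), $h$ is not log-concave for some $w$. As $h$ is positive and continuous, there are a rational $p$ and a vector $\zeta$ with $h(p+\zeta)h(p-\zeta)>h(p)^2$. Hence $0$ does not maximize $G$ when $\lambda$ is small.

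Since $G\to-\infty$ at infinity, $\Phi(\lambda)=\max_zG(z)$ is finite. It is convex, so we can choose a small $\lambda\in(0,\infty)^d$ where it is differentiable. If $z$ is a maximizer for this $\lambda$, then
$$
\Phi(\lambda')\ge\Phi(\lambda)-\sum_i(\lambda_i'-\lambda_i)z_i^2\qquad\mbox{for all }\lambda'\in(0,\infty)^d .
$$
Therefore $z_i^2=-\partial_i\Phi(\lambda)$. These numbers do not depend on the maximizer, and they are not all zero.
\end{proof}

\subsubsection{The likelihood.}
For a graph $\Gamma$ with $N$ vertices, let $u(\Gamma)$ be the least number of monochromatic edges in a two-colouring. The inapproximability of Max-Cut in bounded degree (Berman and Karpinski, 1999) gives $\gamma\in(0,1)$ such that computing $u(\Gamma)$ within $\gamma N$ is NP-hard on graphs of maximum degree three.

Fix $\eta=\gamma/5$. Let $M=\max G$, attained at $\pm z^*$. By Lemma \ref{gadget}, we can fix $\kappa>0$ such that
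\begin{equation}\label{gap}
|z_\iota|\le(1-\eta)s\quad\Longrightarrow\quad G(z)\le M-12\kappa s^2 .
\end{equation}
Identify a copy of $\xi$ with its vector of values in $\R^d$. Choose a rational point $q$ interior to the support of $\mu$. Choose an integer $L$ so large that the law $\rho$ of $L(\xi-q)$ has $\pm z^*$ in its support. Finally, let $k$ be a large integer, to be fixed below.

We start with Gaussian sensors. To {\em impose} an affine form $f$ means to add a sensor and a datum which contribute $f^2/2$ to $\sum_lU_l$. This is allowed when $f$ involves a single date.

Attach $2k+1$ copies of $\xi$ to each vertex $v$, so that $K=(2k+1)N$. One of them, $\xi^v$, is central, and we put $z^v=L(\xi^v-q)$. For every $i\le d$, impose
\begin{itemize}
\item $w(\xi'_i-p_i-z^v_i)$ for $k$ of the other copies $\xi'$;
\item $w(\xi'_i-p_i+z^v_i)$ for the remaining $k$ copies $\xi'$;
\item $\lceil\sqrt{2k\lambda_i}\,\rceil\, z_i^v$.
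\end{itemize}
For every edge $vv'$, impose $\lceil\sqrt{2k\kappa}\,\rceil(z^v_\iota+z^{v'}_\iota)$. Each form involves one index $i$, hence one date. Once $k$ is fixed, the instance is $C$-bounded.

Integrating out a noncentral copy gives exactly $h(p\pm z^v)$. Therefore
$$
Z=\int e^{k\Psi(z)-R(z)}\prod_v\rho(dz^v),\qquad
\Psi(z)=\sum_vG(z^v)-\kappa\sum_{vv'}(z^v_\iota+z^{v'}_\iota)^2 .
$$
The term $R$ comes from rounding. It satisfies $0\le R(z)\le C_0\sqrt k\sum_v|z^v|^2$, with $C_0$ independent of $k$ and $\Gamma$.

For an upper bound, colour $v$ by the sign of $z^v_\iota$. Call $v$ bad if $|z^v_\iota|\le(1-\eta)s$, and let $N'$ be the number of bad vertices. At least $u(\Gamma)-3N'$ monochromatic edges have no bad end. By (\ref{gap}) and $u(\Gamma)\le3N/2$,
\begin{align*}
\Psi(z)&\le MN-12\kappa s^2N'-4\kappa(1-\eta)^2s^2\,(u(\Gamma)-3N')\\
&\le MN-4\kappa s^2u(\Gamma)+12\eta\kappa s^2N .
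\end{align*}

For a lower bound, take an optimal colouring $(\sigma_v)\in\{-1,1\}^N$. By continuity and the degree bound, there is a ball $O$ centred at $z^*$, independent of $k$ and $\Gamma$, such that
$$
\Psi(z)\ge MN-4\kappa s^2u(\Gamma)-\eta\kappa s^2N\qquad\mbox{on }\prod_v\sigma_vO .
$$
This set has measure at least $\min(\rho(O),\rho(-O))^N$, and $R=O(\sqrt kN)$ on it. Hence we can fix $k$, independently of $\Gamma$, so that
$$
\left|\frac{kMN-\log Z}{4k\kappa s^2}-u(\Gamma)\right|\le3\eta N .
$$

With $c=4\eta k\kappa s^2/(2k+1)$, an approximation of $\log Z$ within $cK$ gives $u(\Gamma)$ within $4\eta N$. Replacing $M$ and $\kappa s^2$ by close rationals costs at most another $\eta N$. The reduction uses finitely many rational constants and runs in polynomial time. This proves the first point of Theorem \ref{hard} for Gaussian sensors.

\subsubsection{From the likelihood to the filter.}
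Consider a $C$-bounded Gaussian instance. We have $\sum_l\E U_l\le C_1K$ for a constant $C_1$, so $Z\ge e^{-C_1K}$ by Jensen's inequality. For $0\le\beta\le1$, set
$$
\varphi_l(\beta)=-\log\big(Z_{l-1}^{-1}\,\E\, e^{-U_1-\cdots-U_{l-1}-\beta U_l}\big),\qquad Z_0=1 .
$$
This function is concave and nondecreasing, with $\varphi_l(0)=0$ and $\varphi_l'(0)\le C_1Ke^{C_1K}$. Moreover $\sum_l\varphi_l(1)=-\log Z$.

The derivative $\varphi_l'(\beta)$ is the mean of $U_l$ under the filter $\nu_l$ of the instance where $(A_l,y_l)$ is multiplied by $\sqrt\beta$. Moments known within $\varepsilon$ determine it within $O(\varepsilon K)$.

Fix a small rational $\tau>0$ and put $\beta_j=(1-\tau)^{2j}$. We can choose $J=O(K/\tau)$ such that $\varphi_l(\beta_{J-1})\le1$. By concavity, for $j\ge1$,
$$
(1-\tau)^2[\varphi_l(\beta_{j-1})-\varphi_l(\beta_j)]\le(\beta_j-\beta_{j+1})\varphi_l'(\beta_j)\le\varphi_l(\beta_j)-\varphi_l(\beta_{j+1}).
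$$
The sum of the middle terms over $1\le j<J$ thus lies between $(1-2\tau)\varphi_l(1)-1$ and $\varphi_l(1)$. So the moments of $O(K/\tau)$ filters give $\log Z$ within $2\tau C_1K+n+O(\varepsilon K)$. For small constants $\tau,\varepsilon$ and large $K$, this is less than $cK$. The second point follows, after decreasing $c$.

\subsubsection{Binomial sensors.}
Let $\xi$ take values in $(0,1)$. The $O(K)$ forms $f$ imposed above are bounded on $[0,1]^K$ by a constant $B$. Let $r\ge2B$ be an even integer. Replace each $f$ by a sensor with $r^2$ trials, $r^2/2$ successes and $\theta=(1+f/r)/2\in[1/4,3/4]$. Its factor in $Z$ is
$$
2^{-r^2}(1-f^2/r^2)^{r^2/2}=2^{-r^2}\exp\big(-f^2/2+O(B^4/r^2)\big).
$$
For a large constant $r$, this changes $\log Z$ by a known amount and an error of at most $cK/2$. The first point follows.

Now list the $O(K)$ individual trials in chronological order. Then $Z$ is the product of their predictive probabilities. Each lies in $[1/4,3/4]$ and is an affine function of at most two filter means, for the instance made of the preceding trials. Means known within $\varepsilon$ therefore give $\log Z$ within $O(\varepsilon K)$. This completes the proof of Theorem \ref{hard}. \qed

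\subsection{Condition (LC): Classification of diffusions.}
Let $D\subset\R^m$ be open and convex. Let $\xi$ be a stationary solution of $d\xi=b(\xi)dt+\sigma(\xi)dW$ which stays in $D$ and has finite second moments. Assume that $b,\sigma$ are smooth on $D$ and that $a=\sigma\sigma^T$ is positive definite. The stationary density $\pi$ and the transition densities are then positive and continuous. For piecewise $C^1$ paths $h:[0,T]\to D$, the Onsager-Machlup action is
$$
I_T(h)=-\log\pi(h(0))+\frac12\int_0^T\Big[(\dot h-b(h))^Ta^{-1}(\dot h-b(h))+\dv b(h)\Big]dt .
$$
We only use it when $a$ is constant.

\begin{theo}\label{diff}
The following properties are equivalent.
\begin{enumerate}
\item[(i)] Condition (LC) holds for every finite set of dates.
\item[(ii)] The matrix $a$ is constant, and $I_T$ is convex for all $T>0$.
\end{enumerate}
If $\xi$ is reversible, they are also equivalent to:
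\begin{enumerate}
\item[(iii)] The matrix $a$ is constant, and $V=b^Ta^{-1}b+\dv b$ is convex on $D$.
\end{enumerate}
Let $t_l=l\Delta$. If (ii) holds, then for every $\Delta$ the filter is polynomial in both $S$ and $n$, given a density oracle. If (ii) fails, then for every sufficiently small $\Delta$ there is a fixed $n$ for which filtering is NP-hard.
\end{theo}

We begin with a necessary condition for $n$ dates, which will be sharp for (\ref{wf}).
\begin{lemma}\label{small}
If (LC) holds for $t_l=l\Delta$, $l\le n$, along a sequence $\Delta\to0$, then
$$
\psi_n(x,v)=\log\pi(x)-\frac{n-1}2\log\det a(x)-\frac12\sum_{i=1}^{n-1}v_i^Ta(x)^{-1}v_i
$$
is concave on $D\times\R^{m(n-1)}$.
\end{lemma}
\begin{proof}
The vector formed by $\xi(t_1)$ and the increments $(\xi(t_{i+1})-\xi(t_i))/\sqrt\Delta$ has a log-concave law. By continuity of the coefficients and localization, it converges in law to $(x,\sigma(x)g_1,\ldots,\sigma(x)g_{n-1})$. Here $x\sim\pi$, and the $g_i$ are independent standard Gaussian vectors. The limit has a density proportional to $e^{\psi_n}$. Apply (L1) and (L2).
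\end{proof}

\begin{proof}[Proof of Theorem \ref{diff}]
{\em (i) implies that $a$ is constant.} Let $r\to\infty$ in $r^{-2}\psi_2(x,rv)$. We find that $v^Ta(x)^{-1}v$ is jointly convex in $(x,v)$. Hence, for each vector $e$,
$$
e^Ta(x)e=\max_v\,[2e\cdot v-v^Ta(x)^{-1}v]
$$
is concave in $x$. Next, let $n\to\infty$ in $\psi_n(x,0)/n$. We find that $\log\det a$ is convex. For $\bar x=(x+x')/2$, these two facts give
$$
\log\det a(\bar x)\ge\log\det\frac{a(x)+a(x')}2\ge\frac{\log\det a(x)+\log\det a(x')}2\ge\log\det a(\bar x).
$$
Since $\log\det$ is strictly concave, $a(x)=a(x')$. After a linear change of coordinates, we take $a=I$ in the rest of the proof.

{\em (i) implies (ii).} For a smooth path $h$, put
$$
F_\varepsilon(h)=\pi(h(0))\,P_{h(0)}\Big(\sup_{t\le T}|\xi(t)-h(t)|\le\varepsilon\Big).
$$
If the supremum is restricted to a finite grid, this is log-concave in $h$ by (L1). Refining the grid shows that $F_\varepsilon$ is log-concave. The Onsager-Machlup theorem (Ikeda and Watanabe, 1989, Section VI.9) states that
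$$
F_\varepsilon(h)\Big/P\Big(\sup_{t\le T}|W_t|\le\varepsilon\Big)\longrightarrow e^{-I_T(h)}\qquad(\varepsilon\to0).
$$
Only the values of $b$ near $h$ matter here, so no growth condition is needed. Thus $I_T$ is convex on smooth paths, and by approximation on piecewise $C^1$ paths.

{\em (ii) implies (i).} Let $\mathbb W$ be Wiener measure on $[0,T]$ with Lebesgue initial measure. Fix a convex body $D'\subset D$, and let $E$ be the set of paths staying in $D'$. Modify $b$ away from $D'$ so that it is smooth with compact support. By Girsanov's theorem, the law of $\xi$ has on $E$ the $\mathbb W$-density
$$
\Lambda=\pi(\omega_0)\exp\Big(\int_0^T b(\omega)\cdot d\omega-\frac12\int_0^T|b(\omega)|^2dt\Big).
$$
Let $\omega^k$ be the polygonal interpolation of $\omega$ with mesh $2^{-k}T$. Let $E_k$ be the event that $\omega^k$ stays in $D'$, so that $E_k\downarrow E$. Put
$$
\Lambda_k=\pi(\omega_0)\exp\Big(\int_0^T b(\omega^k)\cdot d\omega^k-\frac12\int_0^T(|b|^2+\dv b)(\omega^k)\,dt\Big).
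$$
Under $1_{E_k}\Lambda_k\,d\mathbb W$, the grid values have a density proportional to $1_{E_k}e^{-I_T(\omega^k)}$. This density is log-concave.

Write $\omega_i$ for the grid values and $\chi_i=\omega_{i+1}-\omega_i$. By Taylor's formula,
$$
\int_0^Tb(\omega^k)\cdot d\omega^k-\sum_ib(\omega_i)\cdot\chi_i
$$
is $O(\sum_i|\chi_i|^2)$ and converges in measure to $\frac12\int_0^T\dv b(\omega)dt$. Hence $\Lambda_k\to\Lambda$ in measure on $\{\omega_0\in D'\}$. For each fixed $r>0$ and large $k$, given $\omega_0$,
$$
\E\, e^{r\sum b(\omega_i)\cdot\chi_i}\le e^{r^2T\|b\|_\infty^2/2},\qquad
\E\, e^{r\sum|\chi_i|^2}=(1-2rT2^{-k})^{-m2^{k-1}}=O(1).
$$
So $\Lambda_k$ is bounded in $L^2$ on $\{\omega_0\in D'\}$, and $1_{E_k}\Lambda_k\to1_E\Lambda$ in $L^1$. By (L2), the values of $\xi$ at dyadic dates are log-concave conditionally on $E$. Letting $D'\uparrow D$ and using continuity of paths gives (i).

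{\em The reversible case.} Here $\pi=e^{2F}$ and $b=\nabla F$, so
$$
I_T(h)=-F(h(0))-F(h(T))+\frac12\int_0^T\big[|\dot h|^2+V(h)\big]dt .
$$
Taking constant paths and $T\to\infty$ shows that (ii) implies (iii).

Conversely, assume (iii). It suffices to show that $F$ is concave, and we follow the argument of Brascamp and Lieb (1976) for ground states. Let $O$ be a small closed ball centred at $0$. For $x+O\subset D$, put $f_x=e^{-F}1_{x+O}$. The formulae of Girsanov and It\^o give
$$
\E[f_x(\xi(0))f_x(\xi(T))]=\int1\{\omega_0,\omega_T\in x+O,\ \omega\mbox{ stays in }D\}\,e^{-\frac12\int_0^TV(\omega)dt}\,d\mathbb W .
$$
The right side is log-concave in $x$. Indeed, with $D'$ and $\omega^k$ in place of $D$ and $\omega$ this is (L1), and we pass to the limit by bounded and then monotone convergence. By reversibility and ergodicity, the left side tends to $(\int_{x+O}e^F)^2$ as $T\to\infty$. Shrinking $O$ shows that $F$ is concave.

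{\em Computational statements.} If (LC) holds for all $n$ along a sequence $\Delta\to0$, then (i) follows from (L2) and continuity of paths. It remains to apply Proposition \ref{easy} and Theorem \ref{hard}.
\end{proof}

Let us illustrate these results.
\begin{itemize}
\item For $d\xi=-(c\xi+\xi^3)dt+dW$ with $c\ge0$, we have $V=x^6+2cx^4+(c^2-3)x^2-c$. The threshold is $c=\sqrt3$, although $\pi$ is log-concave for every $c\ge0$.
\item For the radial Ornstein-Uhlenbeck process, $b=(\delta-1)/(2x)-\vartheta x$ with $\delta\ge2$ and $\vartheta>0$. Then $V=(\delta-1)(\delta-3)/(4x^2)+\vartheta^2x^2-\vartheta\delta$, and the threshold is $\delta=3$.
\item The Bene\v{s} signal $d\xi=\tanh(\xi)dt+dW$, $\xi(0)=0$, has a density proportional to $\cosh(x)e^{-x^2/2t}$. By Theorem \ref{hard}, it is NP-hard to filter at a single date $t>1$. So a finite-dimensional filter need not be polynomial.
\end{itemize}

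\begin{rem}
Convexity of a potential of this type was used for filter stability by Stannat (2005). Property (i) differs from preservation of log-concavity by the semigroup, which is used by Whiteley (2017). On $\R^m$, the latter forces an affine drift (Kolesnikov, 2001).
\end{rem}

\subsection{Back to the Wright-Fisher diffusion.}
The diffusion coefficient of (\ref{wf}) is not constant, so (LC) must fail for some dates. We now determine how many dates are needed.

\begin{theo}\label{thr}
Let $\xi$ be the stationary solution of (\ref{wf}), and fix $n\ge1$.
\begin{enumerate}
\item If $\min(\delta,\delta')\ge n+1$, then (LC) holds for all $t_1<\ldots<t_n$. For rational parameters and dates, the filter is polynomial, without any oracle.
\item If $\min(\delta,\delta')<n+1$, then (LC) fails for $t_l=l\Delta$ and all sufficiently small $\Delta$. For each such $\Delta$, filtering is NP-hard.
\end{enumerate}
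Both statements hold for (\ref{bin}) and for (\ref{gauss}).
\end{theo}

For integer parameters, $\xi$ is the squared length of a projection of spherical Brownian motion. This suggests passing to the Gram matrices of the two projections. Three ingredients make this work for real parameters.

Put $\lambda=(\delta+\delta')/2-1$. With $C_k^\lambda$ the Gegenbauer polynomials, define
$$
H_t(z)=\sum_{k\ge0}e^{-tk(k+2\lambda)/2}\,\frac{k+\lambda}\lambda\,C_k^\lambda(z),\qquad -1\le z\le1 .
$$
Let $m_\delta$ be the probability on $(-1,1)$ with density proportional to $(1-r^2)^{(\delta-3)/2}$. For independent $r\sim m_\delta$ and $r'\sim m_{\delta'}$, set
$$
\zeta_{x,y}=\sqrt{xy}\;r'+\sqrt{(1-x)(1-y)}\;r .
$$
Let $Q_j$ be the orthonormal polynomials of $\pi=\mathrm{Beta}(\delta'/2,\delta/2)$. The transition density of (\ref{wf}) is
\begin{equation}\label{spec}
p_t(x,y)=\pi(y)\sum_{j\ge0}e^{-2j(j+\lambda)t}Q_j(x)Q_j(y).
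\end{equation}
The product formula of Dijksma and Koornwinder (1971) reads
$$
Q_j(x)Q_j(y)=\frac{2j+\lambda}\lambda\,\E\, C^\lambda_{2j}(\zeta_{x,y}).
$$
Odd polynomials of $\zeta_{x,y}$ have mean zero. Hence, as in Nowak and Sj\"ogren (2013),
\begin{equation}\label{red}
p_t(x,y)=\pi(y)\,\E\, H_t(\zeta_{x,y}).
\end{equation}
The other two ingredients are proved in the Appendix. The second is known (see Joe (2006)).

\begin{lemma}\label{heat}
For $t>0$, the function $H_t$ is nonnegative and log-concave on $[-1,1]$.
\end{lemma}
\begin{lemma}\label{corr}
Let $\delta>n-1$, and let $R$ be an $n\times n$ correlation matrix with density proportional to $(\det R)^{(\delta-n-1)/2}$. Then $R_{12},R_{23},\ldots,R_{n-1,n}$ are independent with law $m_\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thr}]
Assume $\min(\delta,\delta')\ge n+1$. Consider the convex set of pairs $(G',G)$ of positive definite $n\times n$ matrices with $G'_{ll}+G_{ll}=1$ for all $l$. Give it the density proportional to
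\begin{equation}\label{lift}
(\det G')^{\frac{\delta'-n-1}2}(\det G)^{\frac{\delta-n-1}2}\prod_{l=1}^{n-1}H_{t_{l+1}-t_l}\big(G'_{l,l+1}+G_{l,l+1}\big).
\end{equation}
Both exponents are nonnegative. By Lemma \ref{heat} and the concavity of $\log\det$, this density is log-concave.

Put $x_l=G'_{ll}$, and define correlation matrices $R',R$ by
$$
G'_{ij}=\sqrt{x_ix_j}\,R'_{ij},\qquad G_{ij}=\sqrt{(1-x_i)(1-x_j)}\,R_{ij}.
$$
The Jacobian is $\prod_l[x_l(1-x_l)]^{(n-1)/2}$. Together with the determinants in (\ref{lift}), it produces the factor $\prod_lx_l^{\delta'/2-1}(1-x_l)^{\delta/2-1}$. Integrate over $R'$ and $R$, using Lemma \ref{corr} and (\ref{red}). The density of $x$ is then
$$
\prod_{l=1}^n\pi(x_l)\prod_{l=1}^{n-1}\E\, H_{t_{l+1}-t_l}(\zeta_{x_l,x_{l+1}})=\pi(x_1)\prod_{l=1}^{n-1}p_{t_{l+1}-t_l}(x_l,x_{l+1}).
$$
So $\mu$ is a linear image of a log-concave law, and (LC) holds. Since $\|Q_j\|_\infty$ grows polynomially, truncating (\ref{spec}) implements the density oracle in polynomial time. Proposition \ref{easy} gives the first point.

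Conversely, suppose that (LC) holds along a sequence $\Delta\to0$. By Lemma \ref{small},
$$
\psi_n(x,0)=\frac{\delta'-n-1}2\log x+\frac{\delta-n-1}2\log(1-x)+\mbox{const}
$$
is concave. Looking near $0$ and $1$, we see that both coefficients are nonnegative. The second point follows from Theorem \ref{hard}.
\end{proof}

\subsection{Data drawn from the model.}
The data used in Theorem \ref{hard} are chosen adversarially. For (\ref{wf}), sampling the filter remains hard on typical data, if the frequency and the precision of the observations may grow polynomially. In this subsection, real numbers are rounded to polynomially many digits. This changes the probabilities below by $o(1)$.

\begin{theo}\label{avg}
Fix rational $\delta,\delta'\ge2$, and consider (\ref{wf}), (\ref{gauss}) with $t_l=l\Delta$. Suppose that a randomized algorithm runs in time polynomial in $S,n,1/\Delta$ and has the following property. For all $K,n,\Delta$ and all sensors, when the data are drawn from the model, the mean total variation distance between the law of its output and $\nu_n$ is at most $1/4$. Then the shortest independent vectors problem in arbitrary $k$-dimensional lattices can be approximated within a factor $k^4$ in randomized polynomial time.
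\end{theo}

We use the following form of the reduction of Ajtai (1996), due to Micciancio and Regev (2007) and Gentry {\em et al.} (2008). Let $J=k^2$, and let $q\in[k^4,2k^4]$ be prime. The conclusion of the theorem holds if, for uniform $B\in\Z_q^{k\times J}$, one can find with constant probability, in polynomial time, a nonzero integer vector $(x,e)$ with
\begin{equation}\label{sis}
Bx\equiv e\pmod q,\qquad |(x,e)|\le k^3 .
\end{equation}
This is the short integer solution problem in normal form. Related uses of lattices for real linear models appear in Gupte {\em et al.} (2024) and Vafa and Vaikuntanathan (2025).

\begin{proof}
Take $n=k^{60}$, $\Delta=n^{-2}$, and $K=2J$ loci arranged in pairs $(\xi^j,\tilde\xi^j)$. Put $\Sigma_j=\xi^j+\tilde\xi^j$ and $d_j=\xi^j(t_n)-\tilde\xi^j(t_n)$. At every date, use the sensors $n^2\Sigma_j$. At $t_n$, use also the $k$ sensors $nAd$, where $A$ is uniform on $[0,1]^{k\times J}$ and independent of the signal.

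Let $d'$ be the vector of differences in an exact sample from $\nu_n$. Then $(A,Y,d')$ and $(A,Y,d)$ have the same law. Let $\sigma,\sigma'$ be the sign vectors of $d,d'$, and put $x=(\sigma-\sigma')/2\in\{-1,0,1\}^J$.

{\em Step 1: the data reveal the $|d_j|$.} The quadratic variation of $\Sigma_j$ has derivative
$$
4\Sigma_j-2\Sigma_j^2-2(\xi^j-\tilde\xi^j)^2 .
$$
Divide the observations of $n^2\Sigma_j$ by $n^2$, sum their squared increments, and divide by $(n-1)\Delta$. This estimates the derivative at $t_n$ with mean error $O(n^{-1/2})$. Indeed, by It\^o's formula the martingale error is $O(n^{-1/2})$ and the drift error is $O(\Delta^{1/2})$. The variation of the state contributes $O((n\Delta)^{1/2})$, and the noise contributes $O(n^{-1})$.

So some function of $Y$ estimates $d_j^2$, and hence also $d_j'^2$, with mean error $O(n^{-1/2})$. It follows that $\E\big||d_j|-|d_j'|\big|=O(n^{-1/4})$. In the same way, $\E|(A(d-d'))_i|\le2/n$. Since $2|d_j|x_j=d_j-d_j'+\sigma_j'(|d_j'|-|d_j|)$,
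$$
\E\sum_{i=1}^k\Big|\sum_jA_{ij}|d_j|x_j\Big|=O(k^3n^{-1/4})=O(k^{-12}).
$$
Thus, with probability $1-O(1/k)$,
\begin{equation}\label{near}
\Big|k^7\sum_jA_{ij}|d_j|x_j\Big|\le1/q\qquad\mbox{for all }i .
\end{equation}

{\em Step 2: the data do not reveal the signs.} Condition on $A$, on the unordered pairs of paths, and on the observations of the sums. Then $\sigma$ is uniform on $\{-1,1\}^J$. The remaining observation has a density $\phi(y-c_\sigma)$, where $\phi$ is the standard Gaussian density on $\R^k$ and $c_\sigma\in[-nJ,nJ]^k$. Hence
$$
P(x=0)\le2^{-J}\int\sup_{c\in[-nJ,nJ]^k}\phi(y-c)\,dy\le2^{-J}(1+nJ)^k=o(1).
$$
If $d'$ is instead produced by the algorithm, then $x\ne0$ and (\ref{near}) hold together with probability at least $3/4-o(1)$.

{\em Step 3: embedding $B$.} Simulate the signal at the $n$ dates by inverting the distribution functions given by (\ref{spec}). This takes time polynomial in $n$, $1/\Delta$ and the number of digits. Each $d_j$ has a bounded density, so $\min_j|d_j|\ge k^{-3}$ with probability $1-O(1/k)$. On this event, set
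$$
A_{ij}=\frac{N_{ij}+(B_{ij}+u_{ij})/q}{k^7|d_j|}.
$$
Here $B_{ij}\in\{0,\ldots,q-1\}$, the $u_{ij}$ are uniform on $[0,1)$, and the $N_{ij}$ are uniform on $\{0,\ldots,\lfloor k^7|d_j|\rfloor-1\}$, all independently.

Given the signal, the $A_{ij}$ are independent, and each is within total variation $k^{-4}$ of the uniform law on $[0,1]$. So the joint law of the signal and $A$ is within $O(1/k)$ of the one used above. Generate the data, run the algorithm, and form $x$ from its output and the simulated signs.

By (\ref{near}), $\sum_j(B_{ij}+u_{ij})x_j$ is within $1$ of $q\Z$. Thus $Bx\equiv e\pmod q$ with $|e_i|\le J+1$. For large $k$, this solves (\ref{sis}) with probability at least $3/4-o(1)$.
\end{proof}

\section{Appendix}
\subsection{Proof of Proposition \ref{easy}.}
Consider a convex body given by a weak membership oracle, an inscribed ball and a containing ball. In randomized polynomial time, one can approximate its volume within a factor $1\pm\varepsilon$ and sample it uniformly within total variation $\varepsilon$ (Dyer {\em et al.}, 1991; Kannan {\em et al.}, 1997). We reduce to this result.

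Write $\mu$ also for the density. Fix a rational cube $Q\subset\R^d$ of side $r\le1$ on which $\mu\ge e^{-b}$. Log-concavity on $(x+Q)/2$ gives $1\ge(r/2)^d(\mu(x)e^{-b})^{1/2}$, so $\mu\le e^b(2/r)^{2d}$. In the Markov case, $r$ can be chosen independent of $n$, while $b$ and the second moment of $\mu$ are $O(n)$. All the polynomial bounds below are then polynomial in $n$ too.

Let $f$ be the product of $\mu^{\otimes K}$ and the observation factors. It is log-concave and has integral $Z$. For some polynomially bounded $B\ge1$, we have $\log f\le B$ everywhere and $\log f\ge-B$ on $Q^K$. For binomial sensors, take $Q$ inside $(0,1)^d$. On $Q^K$, the functions $\theta$ and $1-\theta$ are then at least a constant times their maxima, which are at least $2^{-S}$.

In particular $Z\ge e^{-B}r^{dK}$. By (L3), there are $R$ and $B'\ge B+1$, polynomial in $S$ and $\log(1/\varepsilon)$, such that the convex set $E=\{|x|\le R,\ \log f\ge-B'\}$ contains $Q^K$ and
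$$
\int_{E^c}(1+|x|^2)f(x)\,dx\le\varepsilon Z .
$$
For $s=\lceil2B'^2/\varepsilon\rceil$, consider the convex set
$$
\{(x,v)\in E\times\R^s:\ |v|\le1+s^{-1}\log f(x)\}.
$$
It contains a known ball of radius $r/2$ and lies in a ball of radius $R+2$. Its defining inequalities are concave and hold with slack at the centre of the inner ball, so approximate values of $f$ give a weak membership oracle.

The section above $x\in E$ has volume equal to a known constant times
$$
(1+s^{-1}\log f(x))^s=f(x)e^{O(\varepsilon)}.
$$
Hence the volume gives $Z$, and uniform points give posterior samples. To get the moments, use a polynomially smaller $\varepsilon$ and average polynomially many samples, all of norm at most $R$. \qed

\subsection{Proof of Lemma \ref{heat}.}
Put $c=2\lambda+1$. Let $f(t,z)$ be the solution, polynomial in $z$, of
$$
2\partial_tf=(1-z^2)f''-czf',\qquad f(0,z)=(2+z)^N .
$$
This is the backward equation of a Jacobi diffusion, so $f\ge1$ on $[-1,1]$. Thus $g=\log f$ is smooth on $[0,T]\times[-1,1]$. Differentiating its equation twice, we find that $w=g''$ satisfies
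$$
2\partial_tw=(1-z^2)w''+[2(1-z^2)g'-(c+4)z]\,w'+\beta w-2g'^2,
$$
where $\beta=2(1-z^2)w-8zg'-2-2c$ is bounded.

Choose $L$ with $2L>\sup\beta$, and suppose that $e^{-Lt}w$ has a positive maximum. Since $w(0,\cdot)\le0$, it is attained at some $t>0$, where $\partial_tw\ge Lw$. The first two terms on the right are nonpositive there. This is clear if $|z|<1$. At $z=\pm1$, the first term vanishes and $zw'\ge0$. We get $2Lw\le\beta w$, a contradiction. So $f(t,\cdot)$ is log-concave.

The $C_k^\lambda$ are orthogonal for $m=m_{2\lambda+2}$. They satisfy $|C_k^\lambda|\le C_k^\lambda(1)$ and $\int(C_k^\lambda)^2dm=\lambda C_k^\lambda(1)/(k+\lambda)$. Hence $f(t,\cdot)/\int f(0,\cdot)dm$ is the series defining $H_t$, with its $k$-th term multiplied by
$$
\frac{\int(2+z)^NC_k^\lambda(z)\,m(dz)}{C_k^\lambda(1)\int(2+z)^N\,m(dz)} .
$$
These multipliers lie in $[-1,1]$ and tend to $1$ as $N\to\infty$. So $H_t$ is a uniform limit of positive log-concave functions. \qed

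\subsection{Proof of Lemma \ref{corr}.}
Let $R_0$ be the upper left block of $R$ of order $n-1$. Write the rest of the last column as $R_0^{1/2}v$, with $|v|<1$. Then $\det R=(1-|v|^2)\det R_0$, and the Jacobian is $(\det R_0)^{1/2}$. So $R_0$ and $v$ are independent, with densities proportional to $(\det R_0)^{(\delta-n)/2}$ and $(1-|v|^2)^{(\delta-n-1)/2}$.

The entry $R_{n-1,n}$ is the scalar product of $v$ with a unit vector determined by $R_0$. By rotation invariance, it is independent of $R_0$. Integrating out the other $n-2$ directions shows that its law is $m_\delta$. Induction on $n$ ends the proof. \qed

\section*{References}
{\small\parindent0pt\parskip2pt
Ajtai, M. (1996). Generating hard instances of lattice problems. {\em STOC}.

Applegate, D. and Kannan, R. (1991). Sampling and integration of near log-concave functions. {\em STOC}.

Bene\v{s}, V.E. (1981). Exact finite-dimensional filters for certain diffusions with nonlinear drift. {\em Stochastics} 5.

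Berman, P. and Karpinski, M. (1999). On some tighter inapproximability results. {\em ICALP}.

Borell, C. (1974). Convex measures on locally convex spaces. {\em Ark. Mat.} 12.

Borell, C. (1975). Convex set functions in $d$-space. {\em Period. Math. Hungar.} 6.

Brascamp, H.J. and Lieb, E.H. (1976). On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems. {\em J. Funct. Anal.} 22.

Bruna, J. and Han, J. (2024). Posterior sampling with denoising oracles via tilted transport. arXiv:2407.00745.

Chaleyat-Maurel, M. and Genon-Catalot, V. (2006). Computable infinite-dimensional filters with applications to discretized diffusion processes. {\em Stochastic Process. Appl.} 116.

Chaleyat-Maurel, M. and Genon-Catalot, V. (2009). Filtering the Wright-Fisher diffusion. {\em ESAIM Probab. Stat.} 13 (arXiv, 2007).

Chaleyat-Maurel, M. and Michel, D. (1984). Des r\'esultats de non existence de filtre de dimension finie. {\em Stochastics} 13.

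Dijksma, A. and Koornwinder, T.H. (1971). Spherical harmonics and the product of two Jacobi polynomials. {\em Indag. Math.} 33.

Dyer, M., Frieze, A. and Kannan, R. (1991). A random polynomial-time algorithm for approximating the volume of convex bodies. {\em J. ACM} 38.

Gentry, C., Peikert, C. and Vaikuntanathan, V. (2008). Trapdoors for hard lattices and new cryptographic constructions. {\em STOC}.

Gupta, S., Jalal, A., Parulekar, A., Price, E. and Xun, Z. (2024). Diffusion posterior sampling is computationally intractable. arXiv:2402.12727.

Gupte, A., Vafa, N. and Vaikuntanathan, V. (2024). Sparse linear regression and lattice problems. arXiv:2402.14645.

Ikeda, N. and Watanabe, S. (1989). {\em Stochastic Differential Equations and Diffusion Processes}, 2nd ed. North-Holland.

Joe, H. (2006). Generating random correlation matrices based on partial correlations. {\em J. Multivariate Anal.} 97.

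Judd, N.A. and Span\`o, D. (2026). Subordinated Wright-Fisher priors. arXiv:2604.11363.

Kannan, R., Lov\'asz, L. and Simonovits, M. (1997). Random walks and an $O^*(n^5)$ volume algorithm for convex bodies. {\em Random Structures Algorithms} 11.

Kolesnikov, A.V. (2001). On diffusion semigroups preserving the log-concavity. {\em J. Funct. Anal.} 186.

Kon Kam King, G., Papaspiliopoulos, O. and Ruggiero, M. (2021). Exact inference for a class of hidden Markov models on general state spaces. {\em Electron. J. Stat.} 15.

Micciancio, D. and Regev, O. (2007). Worst-case to average-case reductions based on Gaussian measures. {\em SIAM J. Comput.} 37.

Montanari, A. and Wu, Y. (2024). Provably efficient posterior sampling for sparse linear regression via measure decomposition. arXiv:2406.19550.

Nowak, A. and Sj\"ogren, P. (2013). Sharp estimates of the Jacobi heat kernel. {\em Studia Math.} 218.

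Papaspiliopoulos, O. and Ruggiero, M. (2014). Optimal filtering and the dual process. {\em Bernoulli} 20.

Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. {\em Acta Sci. Math. (Szeged)} 34.

Rebeschini, P. and van Handel, R. (2015). Can local particle filters beat the curse of dimensionality? {\em Ann. Appl. Probab.} 25.

Sawitzki, G. (1981). Finite dimensional filter systems in discrete time. {\em Stochastics} 5.

Sly, A. (2010). Computational transition at the uniqueness threshold. {\em FOCS}.

Stannat, W. (2005). Stability of the filter equation for a time-dependent signal on $\R^d$. {\em Appl. Math. Optim.} 52.

Vafa, N. and Vaikuntanathan, V. (2025). Symmetric perceptrons, number partitioning and lattices. {\em STOC}.

Whiteley, N. (2017). Dimension-free Wasserstein contraction of nonlinear filters. arXiv:1708.01582.
\par}
\end{document}
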